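\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\scri}{{\mathscr I}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Conformal scattering on a curved background,\\ from subconformal to energy-critical powers}
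\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We construct a conformal scattering operator for the defocusing wave equation with nonlinearity $|\Phi|^{p-1}\Phi$ on non-stationary asymptotically simple spacetimes, whose ends may be of Kerr--Newman type. For $\frac{1+\sqrt{17}}{2}<p\leq5$ it is a diffeomorphism of $H^1(\scri^-)$ onto $H^1(\scri^+)$, with no restriction on the size of the data. On curved asymptotically simple spacetimes this operator had been obtained for $p=3$ and Schwarzschild ends. The Goursat problem at null infinity is solved for all data when $\frac52<p\leq 5$, and the exponent $\frac52$ is sharp. Both questions are reduced to a Cauchy problem on a compact cylinder. Below the conformal power, its energy is bounded by means of an average of null multipliers, followed by a cancellation in the potential energy near $\scri$.
\end{quote}

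\section*{Introduction}

After a conformal compactification, the radiation field of a wave becomes its trace on null infinity, and the existence of wave operators becomes a characteristic Cauchy problem. This observation of Friedlander \cite{Fr} was applied by Baez--Segal--Zhou \cite{BSZ} to the cubic wave equation on Minkowski spacetime. It requires no time symmetry. Mason--Nicolas \cite{MN} could therefore use it, together with H\"ormander's solution of the Goursat problem \cite{Ho}, for linear fields on the spacetimes of Chru\'sciel--Delay and Corvino--Schoen \cite{CD,CS}.

Joudioux \cite{J1} treated the equation $\square\Phi+b\Phi^3=0$ on these spacetimes, taken to be Schwarzschild near spacelike infinity. For a coefficient $b$ decaying at infinity, he obtained an invertible, locally Lipschitz scattering operator from $H^1(\scri^-)$ to $H^1(\scri^+)$. He later reached $b=1$ in \cite{J2}. Related constructions concern Maxwell potentials \cite{NT} and semilinear waves outside a Schwarzschild black hole \cite{Ph}. The papers \cite{J1,J2} rely on two features of the cubic power: the rescaled equation is regular at $\scri$, and the embedding $H^1\subset L^6$ controls its nonlinearity.

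Other powers have mostly been studied on flat spacetime. There, Ginibre--Velo \cite{GV} and Hidano \cite{Hi1,Hi2} developed scattering in the space of finite conformal energy, which corresponds to $H^1(\scri)$. Their lower bound for asymptotic completeness is $p>\frac{5+\sqrt{33}}4\simeq2.686$, and wave operators exist in a larger range (see the account in \cite{Ya}). Yang \cite{Ya} proved scattering for $p_*<p<5$, where
$$
p_*=\frac{1+\sqrt{17}}2\simeq 2.562 .
$$
He needs less decay of the data, but obtains asymptotic states and convergence in unweighted Sobolev spaces. For $p=5$, global existence and scattering in the energy space are due to Shatah--Struwe \cite{SS} and Bahouri--G\'erard \cite{BG}, and radiation fields were studied by Baskin--S\'a Barreto \cite{BS}. For the quintic equation with time-dependent coefficients, Zhou--Lai \cite{ZL} proved global regularity. Looi--Tohaneanu \cite{LT} and Dodson--Looi \cite{DL} proved scattering for small perturbations of the flat metric.

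This paper deals with the equation
\begin{equation}\tag{E}\label{E}
\square_g\Phi+\tfrac16\scal_g\Phi+|\Phi|^{p-1}\Phi=0 ,
\end{equation}
whose curvature term vanishes in vacuum. The background has a smooth compactification, as in \cite{J2}. It need not be stationary or close to the flat metric. It may have a Kerr--Newman end, a case proposed in the concluding remarks of \cite{J1}. We prove that the Goursat problem is well posed on all of $H^1(\scri^\pm)$ for $\frac52<p\le5$, and that it has no finite energy solution with nonzero data for $p\le\frac52$. For $p_*<p\leq5$, we prove that the scattering operator is a global $C^1$ diffeomorphism (Theorem \ref{main}). To our knowledge, the range $p_*<p\leq\frac{5+\sqrt{33}}4$ is new even on Minkowski spacetime. For $\frac52<p\le p_*$ we obtain the scattering operator only near zero.

The main difficulty occurs for $p<3$. The rescaled nonlinearity is then $\Omega^{p-3}|\psi|^{p-1}\psi$, where the conformal factor $\Omega$ vanishes at $\scri$, and the flux of potential energy through $\scri$ is infinite. We first bound an energy whose weight vanishes at $\scri$. Near timelike infinity, our multiplier is an average over the sphere of curved analogues of the null vector field introduced by Wei--Yang \cite{WY} in $\R^{1+2}$. We then remove the weight, by subtracting from the potential its value on $\scri$ before integrating by parts. This step also uses a bounded weight of the kind introduced by Alinhac \cite{Al}. For $p=5$, the factor $\Omega^2$ prevents concentration at infinity, and at finite points we adapt the argument of Shatah--Struwe. Throughout, spacelike infinity is a point at which the metric has low regularity, in the spirit of Ashtekar--Hansen \cite{AH}.

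The plan is the following.
\begin{itemize}
\item Section 1 describes the spacetimes and the function spaces, and reduces \eqref{E} to a Cauchy problem on a cylinder.
\item Section 2 bounds solutions in terms of their Cauchy data.
\item Section 3 solves the Goursat problem and shows that $\frac52$ cannot be lowered.
\item Section 4 constructs the trace operators and the scattering operator.
\item The appendix checks the geometric assumptions for Kerr--Newman ends.
\end{itemize}

\tableofcontents

\section*{Conventions and notations}

The signature is $(+,-,-,-)$, and $\eta$ is the Minkowski metric. Functions are real valued. Hats refer to the rescaled metric $\hat g=\Omega^2g$, whose volume form is $\ud\mu$. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending on the geometry and on $p$, and $A\approx B$ if also $B\lesssim A$. Further dependences are indicated where they occur. In $L^qL^r$ the first exponent refers to time. Except in Section \ref{failure}, we assume that $\frac52<p\leq5$.

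\section{Geometric and functional setting}

\subsection{Regular spacetimes}

Let $(M,g)$ be a smooth, four-dimensional, globally hyperbolic spacetime, with a spacelike Cauchy hypersurface $\Sigma_0$. Following \cite{Ho,J1}, we describe null infinity as a graph.

\begin{definition}\label{regular}
The future of $\Sigma_0$ is regular if there are a closed manifold $\Sigma=\Sigma_0\cup\{x_0\}$, a Lipschitz function $\varphi:\Sigma\to[0,T]$, a continuous Lorentzian metric $\hat g$ on $[0,T]\times\Sigma$, and an identification of $J^+(\Sigma_0)$ with
$$
D=\{(t,x):0\leq t<\varphi(x)\},
$$
such that $\Sigma_0=D\cap\{t=0\}$, $\hat g=\Omega^2g$ on $D$ with $\Omega>0$, and the following hold.
\begin{enumerate}
\item[(H1)] The metric $\hat g$ is smooth away from $i^0=(0,x_0)$. Both $\ud t$ and $\partial_t$ are timelike.
\item[(H2)] The function $\varphi$ vanishes only at $x_0$ and equals $T$ at a single point $x_+$. Away from these points it is smooth, and its graph $\scri^+$ is null. The function $\Omega$ extends smoothly to $\scri^+$, where $\Omega=0$ and $\ud\Omega\neq0$.
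\item[(H3)] Near $i^+=(T,x_+)$, the set $D$ is the interior of the past light cone of $i^+$, and $\Omega=f\Gamma$. Here $f$ is smooth and positive, and $\Gamma$ is the squared geodesic distance to $i^+$.
\item[(H4)] There are $\gamma\in(0,1)$ and coordinates $y$ centred at $x_0$ such that, near $i^0$,
$$
\varphi=|y|,\qquad\Omega=|y|^2-t^2,\qquad|\partial^k(\hat g-\eta)|\lesssim(t+|y|)^{\gamma-k}\quad(k=0,1,2).
$$
\end{enumerate}
The spacetime is regular if the future of $\Sigma_0$ is regular for both time orientations.
\end{definition}

Condition (H3) says that $\Omega$ has a nondegenerate critical point at $i^+$. This is the usual meaning of a regular timelike infinity \cite{Fd}. The next proposition, proved in the appendix, applies to Minkowski spacetime and to smooth spacetimes of Chru\'sciel--Delay/Corvino--Schoen type, with or without angular momentum.

\begin{proposition}\label{kerr}
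Let $(M,g)$ be globally hyperbolic and asymptotically simple, with a smooth conformal completion $\hat M=M\cup\scri^\pm\cup\{i^\pm\}$. Assume that:
\begin{enumerate}
\item $\scri^\pm$ are the light cones of $i^\pm$, where the metric extends smoothly and $\Omega$ is as in (H3);
\item $\Sigma_0$ is the zero set of a smooth function on $\hat M$ with timelike gradient;
\item outside a compact set, $\hat M$ is a neighbourhood of spacelike infinity in the usual completion of a Kerr--Newman spacetime, and $\Sigma_0$ is a Boyer--Lindquist time slice there.
\end{enumerate}
Then $(M,g)$ is regular.
\end{proposition}

From now on $(M,g)$ is regular, and until Section 4 we work in the future of $\Sigma_0$. We fix a smooth Riemannian metric on $\Sigma$, with measure $\ud x$, and write $\ud\mu=\mathsf m\,\ud t\,\ud x$. By (H4) and Hardy's inequality,
\begin{equation}\label{coeff}
|\partial\hat g|\lesssim t^{\gamma-1},\qquad\|\scal_{\hat g}(t)\,v\|_{L^2(\Sigma)}\lesssim t^{\gamma-1}\|v\|_{H^1(\Sigma)} .
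\end{equation}

\subsection{A foliation accumulating on $\scri^+$}

Put $d=\varphi-t$ and $s=T-t$. Let $\sigma$ be the Riemannian distance to $\{i^0,i^+\}$ in $[0,T]\times\Sigma$.

\begin{lemma}\label{geom}
On $D$ we have $\Omega\approx d\sigma$ and $\partial_t\Omega\leq C\Omega$. If $K$ is large enough, the gradient of
$$
\delta=d\,e^{-Kt^\gamma}
$$
is causal and past directed almost everywhere in $D$.
\end{lemma}

\begin{proof}
The first two claims are explicit near $i^0$. Near a point of $\scri^+$ they hold because $\partial_t\Omega<0$. In the cone near $i^+$, the vector $\hat\nabla\Gamma$ is causal, past directed and of size $\sigma\approx s$, and $\Gamma=O(s^2)$. Hence $-\partial_t\Omega\approx s$ there, and integration from $t$ to $\varphi$ gives $\Omega\approx ds$. The rest of $D$ is compact.

The future causal covectors at $(t,x)$ are the $\xi_0\ud t+\xi$ with $\xi_0\geq\Xi(t,x,\xi)$, where $\Xi$ is the larger root of the characteristic equation. For bounded $\xi$, this root is a Lipschitz function of the coefficients of $\hat g$. Since $\scri^+$ is null, $\Xi(\varphi(x),x,-\ud\varphi)=1$. So \eqref{coeff} gives $\Xi(t,x,-\ud\varphi)\leq1+Ct^{\gamma-1}d$ on $D$. The last claim now follows from
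$$-e^{Kt^\gamma}\ud\delta=(1+K\gamma t^{\gamma-1}d)\,\ud t-\ud\varphi .$$
\end{proof}

A Lipschitz function $h:\Sigma\to[0,T]$ is called \emph{weakly spacelike} if $\ud t-\ud h$ is causal at almost every point of its graph. This class contains the constants and is stable under $\min$ and $\max$. For $I=[t_1,t_2]$ we put $h^I=\min(\max(h,t_1),t_2)$. The trace $x\mapsto\psi(h(x),x)$ is denoted by $\psi|_h$.

On $D$ we have $-\partial_t\delta\gtrsim1$ and $|\partial_x\delta|\lesssim1$. For $c\geq0$, define $\varphi_c(x)$ by $\delta(\varphi_c(x),x)=c$ if $\varphi(x)\ge c$, and by $\varphi_c(x)=0$ otherwise. These functions are weakly spacelike, and $\varphi_0=\varphi$. In the change of variable $t=\varphi_c(x)$,
\begin{equation}\label{coarea}
d\approx c,\qquad|\partial t/\partial c|\lesssim1 .
\end{equation}
For $c>0$, the set $D_c=\{\delta\geq c\}$ is a compact subset of $D$.

\subsection{Conformal equation and function spaces}

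Let $P=\hat\square+\frac16\scal_{\hat g}$. By conformal covariance, $\Phi=\Omega\psi$ solves \eqref{E} on $D$ if and only if $\psi$ satisfies there
\begin{equation}\label{ext}
P\psi+\NN(\psi)=0,\qquad\NN(\psi)=b|\psi|^{p-1}\psi,\qquad b=\Omega^{p-3}\one_D .
\end{equation}
We shall solve \eqref{ext} on the whole cylinder. It is linear in the future of $\scri^+$.

Let $\HH=H^1(\Sigma)\times L^2(\Sigma)$, with norm $\|\cdot\|$, and let $\psi[t]=(\psi(t),\partial_t\psi(t))$. If $(\Phi_0,\Phi_1)$ are the physical Cauchy data, (H4) and Hardy's inequality give
$$
\|\psi[0]\|^2\approx\int_{\Sigma_0}\big(r^2|\nabla\Phi_0|^2+r^2\Phi_1^2+\Phi_0^2\big),
$$
where the integral is taken for the metric induced by $g$, and $r-1$ is the distance to a fixed point. So $\HH$ is the space of data of finite conformal energy. In this way we identify the data spaces used for the future and for the past.

We define $H^1(\scri^+)$ to be $H^1(\Sigma)$, through the projection along $\partial_t$. This is the space of \cite{J1}. Indeed, on a Schwarzschild end the coordinates of the appendix satisfy $|y|=1/(2|u|)$ on $\scri^+$, where $u$ is the retarded time. The radiation field used in \cite{J1} is $\Psi=|y|\psi$. By Hardy's inequality, our squared norm then takes near $i^0$ the equivalent form $\int(u^2(\partial_u\Psi)^2+|\nabla_{\Sph}\Psi|^2+\Psi^2)\,\ud u\,\ud\omega$.

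For a compact interval $I\subset[0,T]$, let $X(I)$ be the space of $\psi\in C^0(I,H^1)\cap C^1(I,L^2)$ such that $P\psi\in L^1(I,L^2)$. We put $X=X([0,T])$ and
$$
\|\psi\|_{X(I)}=\sup_{t\in I}\|\psi[t]\|+\|P\psi\|_{L^1(I,L^2)},\qquad\|\psi\|_{Z(I)}=\|b^{1/p}\psi\|_{L^p(I,L^{2p})} .
$$
Thus $\|\NN(\psi)\|_{L^1(I,L^2)}=\|\psi\|^p_{Z(I)}$.

\subsection{Linear estimates and control of the nonlinearity}

Let $\TT=\ud\psi\otimes\ud\psi-\frac12\big(\hat g^{-1}(\ud\psi,\ud\psi)-\psi^2\big)\hat g$. This tensor is nonnegative on pairs of future causal vectors. For $h$ weakly spacelike, we define the energy
$$
E_\psi(h)=\int_\Sigma\big(\mathsf m\,\TT(\partial_t,\hat\nabla(t-h))\big)\big|_h\,\ud x .
$$
On the graph of $h$ we have $\ud\psi=(\partial_t\psi)n+\zeta$, with $n=\ud t-\ud h$ and $\zeta=\ud(\psi|_h)$. Therefore
$$
2\TT(\partial_t,\hat\nabla(t-h))=\hat g^{-1}(n,n)(\partial_t\psi)^2-\hat g^{-1}(\zeta,\zeta)+\psi^2 .
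$$
Since $\hat g^{-1}$ is negative definite on the annihilator of $\partial_t$, we get
\begin{equation}\label{flux}
E_\psi(h)\gtrsim\|\psi|_h\|_{H^1}^2,\qquad E_\psi(\varphi)\approx\|\psi|_\varphi\|^2_{H^1},\qquad E_\psi(t)\approx\|\psi[t]\|^2 .
\end{equation}
For smooth $\psi$ and $h_1\leq h_2$, Stokes' theorem gives
\begin{equation}\label{stokes}
E_\psi(h_2)-E_\psi(h_1)=\iint_{h_1<t<h_2}(P\psi\,\partial_t\psi+\mathcal R)\,\ud\mu ,
\end{equation}
where $|\mathcal R|\lesssim t^{\gamma-1}(|\partial\psi|^2+\psi^2)+|\scal_{\hat g}\,\psi\,\partial_t\psi|$.

\begin{lemma}\label{linear}
Let $I=[t_1,t_2]$. The following hold with constants independent of $I$.
\begin{enumerate}
\item For $\tau\in I$, the map $\psi\mapsto(\psi[\tau],P\psi)$ is an isomorphism of $X(I)$ onto $\HH\times L^1(I,L^2)$. Smooth functions are dense in $X(I)$.
\item Let $h:\Sigma\to I$ be weakly spacelike, let $\tau\in\{t_1,t_2\}$, and let $U$ be the region between $\{t=\tau\}$ and the graph of $h$. Then
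$$
E_\psi(h)^{1/2}\lesssim\|\psi[\tau]\|+\|\one_UP\psi\|_{L^1L^2},\qquad\|\psi[\tau]\|\lesssim E_\psi(h)^{1/2}+\|\one_UP\psi\|_{L^1L^2}.
$$
\end{enumerate}
In particular traces, energies and \eqref{stokes} extend to $X(I)$. If $\psi[\tau]=0$ and $P\psi=0$ in $U$, then $\psi=0$ in $U$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, $\tau=t_1$ and $e(t)=E_\psi(\min(h,t))$. We use \eqref{stokes} and \eqref{flux}, and apply \eqref{coeff} to $\psi|_{\min(h,t)}$. This gives
$$
|e'(t)|\lesssim t^{\gamma-1}e(t)+\|\one_UP\psi(t)\|_{L^2}\,e(t)^{1/2}.
$$
Since $t^{\gamma-1}$ is integrable, Gronwall's lemma in both directions proves (2) for smooth functions. If $\tau=t_2$, use $\max(h,t)$.

Point (1) is classical when $t_1>0$, and the usual proof also covers $t_1=0$. Indeed, divide $P$ by $\hat g^{tt}$. At time $t$, the principal coefficients have Lipschitz norm $O(t^{\gamma-1})$, and the other terms map $\HH$ to $L^2$ with norm $O(t^{\gamma-1})$. Regularization of the coefficients, the energy estimate and weak compactness give a solution with bounded energy. Now let $\psi$ be any such solution, and let $\psi_j$ be its spatial mollifications. By Friedrichs' commutator lemma and dominated convergence, $P\psi_j\to P\psi$ in $L^1L^2$. The $\psi_j$ lie in $W^{2,1}(I,H^2)$, so they are limits in $X(I)$ of smooth functions. The energy estimate therefore shows that they converge in $X(I)$. This proves continuity in time, uniqueness and density.
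\end{proof}

We use the Strichartz estimates of Tataru \cite{Ta} in the following form. Let $g'$ be a Lorentzian metric on $[0,1]\times\R^3$ with uniformly spacelike slices, bounded in $C^2$ together with its inverse. For $(q,r)=(5,10)$ or $(4,12)$, and $v$ compactly supported in space,
$$
\|v\|_{L^qL^r}\leq C\big(\|\partial v\|_{L^\infty L^2}+\|\square_{g'}v\|_{L^1L^2}\big),
$$
where $C$ depends only on these bounds. If $\sigma_0$ is the distance to $i^0$, it follows that
\begin{equation}\label{strich}
\|\sigma_0^{2/5}\psi\|_{L^q(I,L^r)}\lesssim\|\psi\|_{X(I)} .
\end{equation}
To see this, extend $\psi$ to $[0,T]$ by free solutions. Away from $i^0$, use a partition of unity. Near $i^0$, let $\chi_j$ be a cut-off to $\{\sigma_0\approx2^{-j}\}$. Its support has duration $O(2^{-j})$, so Hardy's inequality and \eqref{coeff} give
$$\|\partial(\chi_j\psi)\|_{L^\infty L^2}+\|\hat\square(\chi_j\psi)\|_{L^1L^2}\lesssim\|\psi\|_X .$$
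The Strichartz estimate is scale invariant, and by (H4) the rescaled metrics are uniformly close to $\eta$ in $C^2$. Hence $\|\chi_j\psi\|_{L^qL^r}\lesssim\|\psi\|_X$, and the weight makes the sum over $j$ converge.

\begin{lemma}\label{nonlin}
Let $(\kappa_1,\kappa_2)=(p-\frac52,p-\frac52)$ if $p\leq3$, and $(\kappa_1,\kappa_2)=(p-3,\frac{5-p}2)$ if $p>3$. For $0<c\leq T$,
$$
\|\one_{\{\delta<c\}}\psi\|^p_{Z(I)}\lesssim c^{\kappa_1}|I|^{\kappa_2}\|\psi\|^p_{X(I)} .
$$
In particular $\|\psi\|_{Z(I)}^p\lesssim|I|^{\kappa_2}\|\psi\|^p_{X(I)}$.
\end{lemma}

\begin{proof}
Let $p\leq3$ and $\alpha=3-p<\frac12$. By Lemma \ref{geom}, $b\lesssim d^{-\alpha}\min(t,s)^{-\alpha}$. By the Cauchy--Schwarz inequality in $t$ and \eqref{coarea}, the left-hand side is at most a constant times
$$
\Big(\int_I\min(t,s)^{-2\alpha}\ud t\Big)^{1/2}\Big(\int_0^c\xi^{-2\alpha}\big\|\psi|_{\varphi^I_\xi}\big\|_{L^{2p}}^{2p}\,\ud\xi\Big)^{1/2}.
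$$
We conclude by $H^1\subset L^{2p}$ and Lemma \ref{linear}.

For $p>3$, write $b|\psi|^p=(|\psi|^3)^{(5-p)/2}(\Omega^2|\psi|^5)^{(p-3)/2}$ on $D$. We have $\|\psi^3\|_{L^1L^2}\lesssim|I|\,\|\psi\|_{X(I)}^3$. Also $\Omega\lesssim c\,\sigma_0$ where $\delta<c$. H\"older's inequality and \eqref{strich} give the result.
\end{proof}

\subsection{Cauchy problem}

A solution of \eqref{ext} on an interval $J$ is required to lie in $X(I)$ for each compact $I\subset J$. It is \emph{global} if $J=[0,T]$.

\begin{proposition}\label{cauchy}
Let $\tau\in\{0,T\}$.
\begin{enumerate}
\item Each $\psi[\tau]\in\HH$ determines a unique maximal solution of \eqref{ext}, on an interval $J\ni\tau$. It is global if $\|\psi\|_{Z(J)}<\infty$.
\item If $p<5$ and $\sup_J\|\psi[t]\|\leq R$, then $\psi$ is global and $\|\psi\|_X\leq C(R)$.
\item Two global solutions with norm at most $R$ in $X$ satisfy $\|\psi-\psi'\|_X\leq C(R)\|\psi[\tau]-\psi'[\tau]\|$.
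\item The set $\UU_\tau$ of data whose solution is global is open. The solution map $\UU_\tau\to X$ is $C^1$, and it is real analytic if $p\in\{3,5\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
H\"older's inequality and Lemma \ref{nonlin} give
\begin{equation}\label{lip}
\|\NN(\psi)-\NN(\psi')\|_{L^1(I,L^2)}\lesssim\big(\|\psi\|_{Z(I)}+\|\psi'\|_{Z(I)}\big)^{p-1}\|\psi-\psi'\|_{X(I)} .
\end{equation}
Let $\psi_L$ be the free solution with given data at some time. Choose an interval $I$ around that time with $\|\psi_L\|_{Z(I)}\leq\varepsilon$. For a small fixed $\varepsilon$, Picard iteration is a contraction on $\{\|\psi-\psi_L\|_{X(I)}\leq\varepsilon\}$. If $p<5$, the length of $I$ depends only on the norm of the data, which proves (2).

Uniqueness and (3) follow from \eqref{lip}, after dividing the interval into pieces on which both $Z$ norms are small. If $\|\psi\|_{Z(J)}<\infty$, then $P\psi\in L^1(J,L^2)$. So $\psi[t]$ has a limit at the end of $J$, and the solution can be continued. This proves (1).

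The map $\psi\mapsto(\psi[\tau],P\psi+\NN(\psi))$ from $X$ to $\HH\times L^1L^2$ is $C^1$, and it is polynomial if $p\in\{3,5\}$. Its differential is $v\mapsto(v[\tau],Pv+pb|\psi|^{p-1}v)$. This is invertible, by Lemma \ref{linear} and the same subdivision. The inverse function theorem gives (4).
\end{proof}

\begin{definition}\label{finite}
A finite energy solution of \eqref{E} on $J^+(\Sigma_0)$ is a solution of the form $\Phi=\Omega\psi$ on $D$, with $\psi\in X$. Its radiation field is $\psi|_\varphi\in H^1(\scri^+)$.
\end{definition}

Given such a $\psi$, solve $P\tilde\psi=\one_DP\psi$ with $\tilde\psi[0]=\psi[0]$. By Lemma \ref{linear}, $\tilde\psi=\psi$ on $D$, so $\tilde\psi$ solves \eqref{ext}. Finite energy solutions of \eqref{E} thus correspond bijectively to global solutions of \eqref{ext}.

\section{A priori estimates}

We show in this section that $\UU_0=\HH$ for $p_*<p\leq5$. Put
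$$
G=\frac{|\psi|^{p+1}}{p+1},\qquad\QQ=\TT+bG\hat g,\qquad\ee=|\partial\psi|^2+\psi^2+bG .
$$
For a solution and a vector field $Y$, we have in $D$
\begin{equation}\label{div}
\dv\QQ(Y,\cdot)=\QQ^{jk}\hat\nabla_jY_k+G\,Yb+(1-\tfrac16\scal_{\hat g})\psi\,Y\psi .
\end{equation}
Away from $i^0$, if $L$ is bounded in $C^1$ and $w>0$, this gives
\begin{equation}\label{divw}
\dv\QQ(wL,\cdot)=\TT(L,\hat\nabla w)+G\,L(wb)+O(w\ee).
\end{equation}
We integrate such identities only over compact subsets of $D$ bounded by weakly spacelike graphs. This is justified by approximation. If smooth functions $\psi_j$ tend to $\psi$ in $X(I)$, then $P\psi_j+\NN(\psi_j)\to0$ in $L^1L^2$, and the boundary terms converge by Lemma \ref{linear} and $H^1\subset L^6$.

\subsection{Energy estimate for $p\geq3$}

\begin{proposition}\label{super}
Let $3\leq p\leq5$. A solution with $\|\psi[0]\|\leq R$ satisfies $\|\psi[t]\|\leq C(R)$ as long as it exists.
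\end{proposition}

\begin{proof}
In \eqref{stokes} we have $P\psi\,\partial_t\psi=-b\,\partial_tG$. Integrate this term by parts in $t$ over $D$. The boundary term on $\scri^+$ is nonpositive, and $\partial_t(b\mathsf m)\leq Ct^{\gamma-1}b$ by Lemma \ref{geom}. So $e(t)=E_\psi(t)+\int_\Sigma bG\mathsf m\,\ud x$ satisfies $e(\tau)\leq e(0)+C\int_0^\tau t^{\gamma-1}e(t)\,\ud t$. Since $e(0)\lesssim R^2+R^{p+1}$, Gronwall's lemma concludes.
\end{proof}

\subsection{A weighted estimate for $p<3$}

In this subsection and the next, $\alpha=3-p\in(0,\frac12)$. We fix $t_0\in(0,T)$, work in $\{t\geq t_0\}$, and let constants depend on $t_0$. In this part of $D$, Lemma \ref{geom} and the formula $\Omega/d=-\int_0^1(\partial_t\Omega)(t+\xi d,x)\,\ud\xi$ give
\begin{equation}\label{omega}
\Omega/d\approx s,\qquad|\partial(\Omega/d)|\lesssim1,\qquad b\approx d^{-\alpha}s^{-\alpha}.
\end{equation}
For a compact interval $I\subset[t_0,T)$, let
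$$
\Lambda(I)=\sup_{c\geq0}\int_{\{\varphi_c\in I\}}\big(s^{-\alpha}|\psi|^{p+1}\big)\big|_{\varphi_c}\ud x .
$$

\begin{proposition}\label{weighted}
Let $\psi$ be a solution on $I=[t_0,t_2]$, with $t_2<T$ and $\|\psi[t_0]\|\leq R$. Then $\Lambda(I)\lesssim R^2+R^{p+1}$, uniformly in $t_2$.
\end{proposition}

\begin{proof}
Fix $T'\in(t_0,T)$ close to $T$. On each of the sets $D\cap\{t_0\leq t\leq T'\}$ and $D\cap\{t\geq T'\}$, we construct a locally Lipschitz vector field $Y$ with two properties:
\begin{equation}\label{mult}
\begin{gathered}
d^{-\alpha}Y\text{ stays in a compact set of future timelike vectors},\\
\dv\QQ(Y,\cdot)\leq Cd^\alpha\ee .
\end{gathered}
\end{equation}
This suffices. Indeed, apply Stokes' theorem in $D_c$, for $c>0$, on the two time intervals in turn. The flux through a time slice is comparable to $\int d^\alpha\ee\,\ud x$, and at $t_0$ it is $O(R^2+R^{p+1})$. The density of the flux through $\{\delta=c\}$ is $\gtrsim d^\alpha bG\approx s^{-\alpha}|\psi|^{p+1}$. Gronwall's lemma gives the bound uniformly in $c>0$. Since $\psi|_{\varphi_c^I}\to\psi|_{\varphi^I}$ in $L^2$ as $c\to0$, Fatou's lemma gives it for $c=0$.

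\emph{Away from $i^+$.} For $t\leq T'$, take $Y=\delta^\alpha\partial_t$. In \eqref{divw}, the first term is nonpositive by Lemma \ref{geom}. By \eqref{omega}, $\delta^\alpha b=(\delta/\Omega)^\alpha$ is Lipschitz and bounded below. So \eqref{mult} holds.

\emph{Near $i^+$.} Let $z=(z^0,z')$ be normal coordinates at $i^+$, so that $\Gamma=\eta(z,z)$. Put $\tau=-z^0$, which is comparable to $s$ in $D$. Let $(e_j)_{0\le j\le3}$ be the orthonormal frame obtained from $(\partial_j)$ by parallel transport along the geodesics issued from $i^+$. By the Gauss lemma, $\hat\nabla\Gamma=2z^j\partial_j=2z^je_j$, and hence $e_j\Gamma=\partial_j\Gamma$. The vectors $V_j=e_j-\partial_j$ therefore satisfy
$$
|V_j|\lesssim\tau,\qquad\eta(z,V_j)=0 .
$$
For $\omega\in\Sph$, put $n=(1,\omega)$ and define
$$
\ell=-\eta(z,n)=\tau+z'\cdot\omega,\qquad L=n^je_j,\qquad w=(\Gamma/\ell)^\alpha,\qquad Y=\int_{\Sph}wL\,\ud\omega .
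$$
In the cone we have $0<\ell<2\tau$ and $\ell\geq\frac\tau2(1+\cos\angle(z',\omega))$. Consequently
\begin{equation}\label{average}
\int_{\Sph}\ell^{-a}\,\ud\omega\approx\tau^{-a}\qquad\text{for each fixed }a\in[0,1).
\end{equation}
So $|Y|\lesssim(\Gamma/\tau)^\alpha\approx d^\alpha$. Since $w\geq(\Gamma/2\tau)^\alpha$, the vector $Y-4\pi(\Gamma/2\tau)^\alpha e_0$ is future causal. This proves the first part of \eqref{mult}.

For the second part, note that $n+z/\tau=(0,\omega+z'/\tau)$ and $|\omega+z'/\tau|^2\leq2\ell/\tau$. Hence
$$
|V_j\ell|=|\eta(V_j,n+z/\tau)|\lesssim(\tau\ell)^{1/2}.
$$
It follows that
$$
\hat\nabla w=\alpha w\,k^je_j+O\big(w(\tau/\ell)^{1/2}\big),\qquad k=\frac{2z}\Gamma+\frac n\ell .
$$
Now $\eta(k,k)=4/\Gamma-4/\Gamma=0$ and $\eta(k,n)=-2\ell/\Gamma<0$. So $k^je_j$ is null and past directed, and $\TT(L,k^je_j)\leq0$.

Next, $wb=(f\ell)^{-\alpha}$ by (H3), and $L\ell=n^jV_j\ell$ because $n$ is null. Thus $|L(wb)|\lesssim wb(\tau/\ell)^{1/2}$. By \eqref{divw},
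$$
\dv\QQ(wL,\cdot)\leq C\,\Gamma^\alpha\tau^{1/2}\ell^{-\alpha-1/2}\,\ee .
$$
Since $\alpha+\frac12<1$, we can integrate in $\omega$ using \eqref{average}. This gives \eqref{mult}.
\end{proof}

\subsection{Removing the weight}

We first introduce polar coordinates on $\Sigma$. The generators of $\scri^+$ are transverse to the compact level sets of $t$ on $\scri^+$, so they all end at $i^+$. Label them by their direction $\omega\in\Sph$ there. Let $x(\rho,\omega)\in\Sigma$ be the projection of the point of the generator $\omega$ at time $T-\rho$.

This map is smooth on $[0,T)\times\Sph$, and for $\rho>0$ it is a diffeomorphism onto $\Sigma\setminus\{x_0,x_+\}$. Because $\ud t$ and $\partial_t$ are timelike, $\partial_\rho x(0,\cdot)$ parametrizes an ellipsoid surrounding the origin. Hence $\rho\omega\mapsto x$ is bi-Lipschitz on $\{\rho\leq T-t_0\}$. On this set,
$$
d=s-\rho,\qquad\ud\mu=\tilde{\mathsf m}(t,\rho,\omega)\,\rho^2\,\ud t\,\ud\rho\,\ud\omega ,
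$$
where $\tilde{\mathsf m}$ is smooth and positive up to $\rho=0$. The functions $\varphi_c$ depend only on $\rho$. The scale invariant trace inequality and Hardy's inequality read
\begin{equation}\label{trace}
\|v(\rho,\cdot)\|_{L^4(\Sph)}\lesssim\rho^{-1/2}\|v\|_{H^1(\Sigma)},\qquad\int_0^{T-t_0}\|v(\rho,\cdot)\|^2_{H^1(\Sph)}\ud\rho\lesssim\|v\|^2_{H^1(\Sigma)} .
\end{equation}

Assume now that $p_*<p<3$, and put
$$
\nu=\frac{p-1}{p+1},\qquad\frac1q=\frac12-\nu>0,\qquad\kappa=2-2\alpha-p\nu=\frac{p^2-p-4}{p+1}>0 .
$$
Fix $0<\beta<\min(\kappa,\frac12-\alpha)$. Let $\lambda$ be the measure on $[0,T]$ which is the sum of the unit mass at $0$ and of $\beta c^{\beta-1}\ud c$. Set
$$
\EE(I)=\sup_{t\in I}E_\psi(t)+\int E_\psi(\varphi_c^I)\,\ud\lambda(c).
$$
The next lemma bounds the work of the nonlinearity by a quantity which is only linear in $\EE$.

\begin{lemma}\label{key}
There is a nondecreasing function $\varepsilon$, with $\varepsilon(l)\to0$ as $l\to0$, such that the following holds. For $I=[t_1,t_2]\subset[t_0,T)$, $\psi\in X(I)$, and $w=1$ or $w=1+\delta^\beta$,
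$$
-\iint_{D\cap\{t\in I\}}wb\,\partial_tG\,\ud\mu\leq C\|\psi[t_1]\|^{p+1}+\varepsilon(|I|)\,\Lambda(I)^\nu\,\EE(I).
$$
\end{lemma}

\begin{proof}
Both sides are continuous on $X(I)$, so we may take $\psi$ smooth. Write $\EE=\EE(I)$ and
$$
A(t,\rho)=\|\psi(t,\rho,\cdot)\|^p_{L^{2p}(\Sph)},\qquad B=wb\,\tilde{\mathsf m},\qquad V=\partial_t-\frac\rho s\,\partial_\rho .
$$
Since $Vd=-d/s$ and $d\leq s$, \eqref{omega} gives $|VB|\lesssim b/s$ and $|\partial_\rho B|\lesssim b/d$. We split $\partial_tG$ into $VG$ and $\frac\rho s\partial_\rho G$.

\emph{Step 1: the tangential part.} In the coordinates $(t,\rho/s,\omega)$ the field $V$ is $\partial_t$. Integration by parts gives
$$
-\iiint B\,(VG)\,\rho^2\,\ud\rho\,\ud\omega\,\ud t=-\Big[\iint BG\rho^2\,\ud\rho\,\ud\omega\Big]_{t_1}^{t_2}+\iiint\Big(VB-\frac{3B}s\Big)G\rho^2\,\ud\rho\,\ud\omega\,\ud t .
$$
The term at $t_2$ is nonpositive. By \eqref{trace}, the term at $t_1$ is $O(s^{1-2\alpha}\|\psi[t_1]\|^{p+1})$. Also $\int G\,\ud\omega\leq A\|\psi\|_{L^2(\Sph)}\lesssim A\rho^{-1/2}\EE^{1/2}$, and $s^{-1}\leq d^{-1/2}s^{-1/2}$. So the last term is $O(\EE^{1/2}\mathcal J)$, where
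$$
\mathcal J=\int_I\int_0^s d^{-\alpha-1/2}s^{-\alpha-1/2}\rho^{3/2}\big(A(t,\rho)+A(t,s)\big)\,\ud\rho\,\ud t .
$$

\emph{Step 2: the transverse part.} Fix $t$, and let $\psi_\scri$ and $G_\scri$ be the values at $\rho=s$. Since $G-G_\scri=O(d)$ and $\alpha<1$,
$$
-\int_0^s\frac{B\rho^3}s\,\partial_\rho G\,\ud\rho=\int_0^s\partial_\rho\Big(\frac{B\rho^3}s\Big)(G-G_\scri)\,\ud\rho,\qquad\Big|\partial_\rho\Big(\frac{B\rho^3}s\Big)\Big|\lesssim\frac{b\rho^2}d .
$$
We have $|G-G_\scri|\leq(|\psi|^p+|\psi_\scri|^p)|\psi-\psi_\scri|$. The Cauchy--Schwarz inequality in $\rho$ gives
$$
\|\psi-\psi_\scri\|_{L^2(\Sph)}\lesssim\Big(\frac1\rho-\frac1s\Big)^{1/2}\EE^{1/2}=\Big(\frac d{\rho s}\Big)^{1/2}\EE^{1/2}.
$$
So the transverse part is also $O(\EE^{1/2}\mathcal J)$.

\emph{Step 3: the bound on $\mathcal J$.} In the term containing $A(t,s)$, integration in $\rho$ leaves the weight $s^{3/2-2\alpha}$ on $\scri^+$. In the other term we use $d^{-\alpha-1/2}s^{-\alpha-1/2}\leq d^{\beta-1}s^{-2\alpha-\beta}$, and then \eqref{coarea}. We obtain
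$$
\mathcal J\lesssim\int\Big(\int_{\{\varphi_c\in I\}}\big(s^{-2\alpha-\beta}\rho^{3/2}A\big)\big|_{\varphi_c}\,\ud\rho\Big)\ud\lambda(c).
$$
By H\"older's inequality and the embedding $H^1(\Sph)\subset L^q(\Sph)$,
$$
A\lesssim\|\psi\|^{p-1}_{L^{p+1}(\Sph)}\|\psi\|_{H^1(\Sph)}=s^{\alpha\nu}\rho^{-2\nu}\Big(s^{-\alpha}\rho^2\|\psi\|^{p+1}_{L^{p+1}(\Sph)}\Big)^{\nu}\|\psi\|_{H^1(\Sph)} .
$$
We apply H\"older's inequality in $\rho$, with $\nu+\frac12+\frac1q=1$, and use \eqref{trace}. The inner integral is then at most a constant times
\begin{equation}\label{weight}
\Lambda(I)^\nu\,E_\psi(\varphi_c^I)^{1/2}\,\big\|s^{\alpha\nu-2\alpha-\beta}\rho^{3/2-2\nu}\big\|_{L^q(\{\varphi_c\in I\},\,\ud\rho)} .
\end{equation}
The exponent of $s$ is negative and $s\geq\rho$. So the last function is at most $\rho^{\kappa-\beta-1/q}$, which lies in $L^q(0,T)$. On the graph of $\varphi_c$ we have $\rho=T-t-ce^{Kt^\gamma}$, so $\rho$ ranges over an interval of length $O(|I|)$. The last norm in \eqref{weight} thus tends to $0$ with $|I|$, uniformly in $c$ and in the position of $I$. Since $\lambda$ is finite, $\mathcal J\leq\varepsilon(|I|)\Lambda(I)^\nu\EE^{1/2}$ for a suitable function $\varepsilon$.
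\end{proof}

\begin{proposition}\label{sub}
Let $p_*<p<3$. A solution with $\|\psi[0]\|\leq R$ satisfies $\|\psi[t]\|\leq C(R)$ as long as it exists.
\end{proposition}

\begin{proof}
The local theory gives the bound on an interval $[0,t_0]$, with $t_0=t_0(R)$. Let $I=[t_1,t_2]\subset[t_0,T)$ lie in the interval of existence. By Proposition \ref{weighted}, $\Lambda(I)\leq C(R)$.

Apply \eqref{stokes} between $t_1$ and $t\in I$. The nonlinear term is that of Lemma \ref{key} on $[t_1,t]$, with $w=1$. Note that $\EE([t_1,t])\lesssim\EE(I)$, because $E_\psi(\varphi_c^{[t_1,t]})\leq E_\psi(\varphi_c^I)+E_\psi(t)$.

Apply \eqref{stokes} also between $t_1$ and $\varphi_c^I$, that is, on $\{\delta>c,\ t\in I\}$, and integrate against $\lambda$. Since $\lambda([0,\delta))=1+\delta^\beta$, the nonlinear term is that of Lemma \ref{key} with $w=1+\delta^\beta$. Together, the two identities give
$$
\EE(I)\leq C(R)\big(\|\psi[t_1]\|^2+\|\psi[t_1]\|^{p+1}\big)+C(R)\big(|I|+\varepsilon(|I|)\big)\EE(I).
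$$
The quantity $\EE(I)$ is finite by Lemma \ref{linear}. So the last term can be absorbed once $|I|$ is smaller than a constant depending only on $R$. A number of such steps depending only on $R$ covers the interval of existence.
\end{proof}

\begin{remark}\label{gap}
The condition $p>p_*$ is used only at $i^+$. If $s$ is bounded below, the weight in \eqref{weight} is bounded for every $p\in(\frac52,3)$ and $0<\beta<\frac12-\alpha$. For all these $p$, every solution issued from $t=0$ therefore exists on $[0,T)$. Its radiation field is in $H^1$ outside any neighbourhood of $i^+$.
\end{remark}

\subsection{The critical power}

For $p=5$, a bound on the energy does not by itself allow the solution to be continued. The first two steps below adapt the argument of Shatah--Struwe \cite{SS}; see \cite{ZL} for smooth solutions with time-dependent coefficients.

\begin{proposition}\label{critical}
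Let $p=5$. Let $\psi$ be a solution on a half-open interval $J\subset[0,T]$, with $\sup_J\|\psi[t]\|\leq R$. Then $\|\psi\|_{Z(J)}<\infty$.
\end{proposition}

\begin{proof}
Let $t_*$ be the missing endpoint of $J$, and let $o\in D\cap\{t=t_*\}$. Steps 1 and 2 use only that $\hat g$ and $b>0$ are smooth near $o$; if $t_*=0$, we extend them across $\{t=0\}$. In these steps we may therefore assume that $t_*=\sup J$. Constants may depend on $o$ and $R$.

\emph{Step 1: the potential energy does not concentrate at $o$.} Apply the Morse lemma in $x$, with parameter $t$, to the squared geodesic distance to $o$. We get coordinates $z=(z^0,z')$ centred at $o$, with $z^0$ an increasing function of $t$, in which this squared distance is $\eta(z,z)$. Comparing Hessians gives $\hat g=\eta+O(|z|)$.

Let $\mathcal K=\{|z'|\leq-z^0\}$, and let $\mathcal K_\tau$ be its section at $z^0=-\tau$. Put $\vartheta(z')=\psi(-|z'|,z')$. By \eqref{div} with $Y=\partial_t$, the energy flux through the lateral boundary of $\mathcal K$ is finite. With Hardy's inequality, this gives
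$$
F(\tau):=\int_{|z'|<\tau}\Big(|\nabla\vartheta|^2+\frac{\vartheta^2}{|z'|^2}+\vartheta^6\Big)\ud z'\longrightarrow0\qquad(\tau\to0).
$$

Now let $Y=-z^j\partial_j$ and $\mathsf J=\QQ(Y,\cdot)-\psi\,\ud\psi$. We have $\hat\nabla Y=-\mathrm{Id}+O(|z|)$, and the trace of $\QQ$ is $-\hat g^{-1}(\ud\psi,\ud\psi)+2\psi^2+\frac23b\psi^6$. Hence \eqref{div} and the equation give
$$
\dv\mathsf J=\tfrac13b\psi^6+O(\psi^2+|z|\ee).
$$
By H\"older's inequality, $\int_{\mathcal K_\tau}\psi^2\lesssim\tau^2$. So the flux $\mathcal M(\tau)$ of $\mathsf J$ through $\mathcal K_\tau$ tends to $0$ with $\tau$.

The field $Y$ is tangent to the cone. For a null generator $L$ we thus have $\mathsf J(L)=(Y\psi-\psi)L\psi$, which is $O(|z'||\nabla\vartheta|^2+|\vartheta||\nabla\vartheta|)$. Stokes' theorem gives $\mathcal M(\tau)\leq C\tau F(\tau)+C\tau^2$. On the other hand,
$$
\mathcal M(\tau)=\int_{\mathcal K_\tau}\Big[\frac\tau2\big((\partial_0\psi)^2+|\nabla\psi|^2\big)+\frac\tau6b\psi^6-\partial_0\psi\,(z'\cdot\nabla\psi+\psi)\Big]\ud z'+O(\tau^2).
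$$
We have $|z'\cdot\nabla\psi+\psi|\leq\tau\,\big|\nabla\psi+\psi z'/|z'|^2\big|$. Moreover, by the divergence theorem,
$$
\int_{\mathcal K_\tau}\Big(\Big|\nabla\psi+\frac{\psi z'}{|z'|^2}\Big|^2-|\nabla\psi|^2\Big)\ud z'=\frac1\tau\int_{|z'|=\tau}\vartheta^2=\int_{|z'|<\tau}\dv\Big(\frac{\vartheta^2z'}{|z'|^2}\Big)\ud z'\lesssim F(\tau).
$$
Hence $\int_{\mathcal K_\tau}\psi^6\lesssim F(\tau)+\tau$, which tends to $0$.

\emph{Step 2: the $Z$ norm is finite near $o$.} Let $\varepsilon>0$. For $\tau_1>0$ and a point $o'$ slightly in the timelike future of $o$, put $\mathcal K'=J^-(o')\cap\{-\tau_1\leq z^0<0\}$. By the energy estimate, the integral of $\ee$ over any section of $\mathcal K'\setminus\mathcal K$ is controlled by $F(\tau_1)$ plus the integral of $\ee$ over the initial annulus. Choose first $\tau_1$ small, and then $o'$ close to $o$. With Step 1, we obtain $\|\psi\|_{L^\infty L^6(\mathcal K')}\leq\varepsilon$.

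On $\mathcal K'$, $\psi$ coincides with the solution of $Pv=-\one_{\mathcal K'}\NN(\psi)$ having the same data at $z^0=-\tau_1$. On any compact time interval starting at $z^0=-\tau_1$, \eqref{strich} and H\"older's inequality give
$$
\|\psi\|_{L^4L^{12}(\mathcal K')}\lesssim R+\|\psi^5\|_{L^1L^2(\mathcal K')}\lesssim R+\varepsilon\|\psi\|^4_{L^4L^{12}(\mathcal K')} .
$$
For $\varepsilon$ small, a continuity argument bounds these norms up to $t_*$. The set $\mathcal K'$ contains all points near $o$ with $t<t_*$.

\emph{Step 3: conclusion.} By compactness, $\|\one_{D_c}\psi\|_{Z(J)}<\infty$ for every $c>0$. For compact $I\subset J$, Lemma \ref{nonlin} gives
$$
\|\psi\|_{X(I)}\leq R+\|\one_{D_c}\psi\|^5_{Z(I)}+Cc^2\|\psi\|^5_{X(I)} .
$$
Choose $c$ so that $Cc^2(R+3)^5\leq1$. If $I$ is close enough to $t_*$, the middle term is at most $1$. By continuity in the endpoints, $\|\psi\|_{X(I)}\leq R+2$ for all such $I$.
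\end{proof}

\subsection{Global estimates}

\begin{theorem}\label{forward}
If $p_*<p\leq5$, then $\UU_0=\HH$. If moreover $p<5$, then $\|\psi\|_X\leq C(\|\psi[0]\|)$.
\end{theorem}

\begin{proof}
Propositions \ref{super} and \ref{sub} bound $\|\psi[t]\|$. For $p<5$, apply Proposition \ref{cauchy}(2). For $p=5$, apply Propositions \ref{critical} and \ref{cauchy}(1).
\end{proof}

\section{Goursat problem at null infinity}

\subsection{The linear problem}

For smooth metrics the next statement is due to H\"ormander \cite{Ho}. We obtain surjectivity by truncating a source term, as in B\"ar--Tagne Wafo \cite{BW}.

\begin{lemma}\label{goursatlin}
The map $\mathcal L:\psi[T]\mapsto\psi|_\varphi$, where $P\psi=0$, is an isomorphism of $\HH$ onto $H^1(\scri^+)$. Every $\psi\in X$ with $P\psi=0$ in $\{t>\varphi\}$ satisfies $\psi|_\varphi=\mathcal L\psi[T]$.
\end{lemma}

\begin{proof}
Lemma \ref{linear}(2) and \eqref{flux} give the second statement, and also $\|\mathcal L\psi[T]\|_{H^1}\approx\|\psi[T]\|$. It remains to see that the range is dense. Regard $\theta\in C^\infty(\Sigma)$ as a function independent of $t$. It belongs to $X$ by \eqref{coeff}. Solve $Pv=\one_{\{t>\varphi\}}P\theta$ with $v[0]=0$. Then $v|_\varphi=0$, and $P(\theta-v)=0$ in $\{t>\varphi\}$. Hence $\theta=\mathcal L(\theta-v)[T]$.
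\end{proof}

\subsection{The nonlinear problem}

\begin{theorem}\label{goursat}
Let $\frac52<p\leq5$. Then $\UU_T=\HH$. Each $\theta\in H^1(\scri^+)$ is the radiation field of exactly one finite energy solution of \eqref{E} on $J^+(\Sigma_0)$. If $p<5$, then $\|\psi\|_X\leq C(\|\theta\|_{H^1})$.
\end{theorem}

\begin{proof}
By Lemma \ref{goursatlin}, a global solution of \eqref{ext} has radiation field $\theta$ if and only if $\psi[T]=\mathcal L^{-1}\theta$. Let $\psi$ be the maximal solution with these data, and let $R=\|\psi[T]\|$. By Propositions \ref{cauchy} and \ref{critical}, it is enough to prove $\|\psi[t]\|\leq C(R)$.

\emph{Near $\scri^+$.} Let $v$ solve $Pv=-\one_{\{\delta<c\}}\NN(\psi)$ with $v[T]=\psi[T]$. By Lemma \ref{linear}, $v=\psi$ above the graph of $\varphi_c$, and the two functions have the same trace and energy on that graph. For $I=[\tau,T]$ in the interval of existence, Lemma \ref{nonlin} gives
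$$
\|v\|_{X(I)}\lesssim R+c^{\kappa_1}\|v\|^p_{X(I)} .
$$
Since $\kappa_1>0$, we can fix $c=c(R)$ so small that a continuity argument in $\tau$ gives $\|v\|_{X(I)}\lesssim R$. This bounds the energy of $\psi$ outside $D_c$. By Lemma \ref{linear} and $H^1\subset L^{p+1}$, it also bounds by $C(R)$ the flux of $\QQ(\partial_t,\cdot)$ through $\{\delta=c,\ t\geq\tau\}$.

\emph{In the interior.} On the compact set $D_c$, the metric is smooth and $b$ is smooth and positive. So $|\dv\QQ(\partial_t,\cdot)|\leq C(R)\ee$ there. By Stokes' theorem, $e(\tau)=\int_{D_c\cap\{t=\tau\}}\ee\,\ud x$ satisfies
$$e(\tau)\leq C(R)\Big(1+\int_\tau^Te(t)\,\ud t\Big).$$
Gronwall's lemma concludes.
\end{proof}

\subsection{Sharpness of the exponent $5/2$}\label{failure}

The obstruction is local on $\scri^+$. As in Glassey's proof of non-scattering \cite{Gl}, it appears when the equation is paired with a suitable test function.

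\begin{proposition}\label{sharp}
Let $1<p\leq\frac52$, and let $O$ be an open neighbourhood of a point of $\scri^+$. If $\psi\in H^1(O\cap D)$ solves \eqref{ext} in $O\cap D$ in the sense of distributions, then its trace $\theta$ on $O\cap\scri^+$ vanishes.
\end{proposition}

\begin{proof}
Use local coordinates $(\Omega,x')$. Test the equation, for the coordinate measure, against $\zeta(\Omega/c)\chi(x')$. Here $\chi$ is smooth with small compact support, and $\zeta\in C_0^\infty((1,2))$ satisfies $\int\xi^{p-3}\zeta(\xi)\,\ud\xi=1$.

In each second order term of $P$ containing an $x'$ derivative, we integrate by parts in $x'$. The coefficient of $\partial_\Omega^2$ is $O(\Omega)$, since $\scri^+$ is null; in this term we integrate by parts in $\Omega$. All resulting coefficients are bounded uniformly in $c$. So $P\psi$ contributes at most
$$
C\iint_{c<\Omega<2c,\ x'\in\operatorname{supp}\chi}(|\partial\psi|+|\psi|)=o(c^{1/2})\qquad(c\to0).
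$$
The map $\Omega\mapsto\psi(\Omega,\cdot)$ is continuous up to $\Omega=0$, with values in $H^{1/2}_{\rm loc}\subset L^3_{\rm loc}$. So the nonlinearity contributes
$$c^{p-2}\Big(\int|\theta|^{p-1}\theta\,\chi\,\ud x'+o(1)\Big).$$
Since $p-2\leq\frac12$, the integral vanishes for every $\chi$.
\end{proof}

\section{The scattering operator}

\subsection{Wave operators and trace operators}

All the preceding results also hold in the past of $\Sigma_0$. By Theorem \ref{goursat}, we can define the wave operators
$$
W^\pm:H^1(\scri^\pm)\longrightarrow\HH .
$$
They send $\theta$ to the Cauchy data of the finite energy solution on $J^\pm(\Sigma_0)$ with radiation field $\theta$. Their inverses are the trace operators.

\begin{proposition}\label{waveop}
For $\frac52<p\leq5$, the map $W^\pm$ is a $C^1$ diffeomorphism onto an open subset of $\HH$, and $W^\pm(0)=0$. It is onto $\HH$ if $p>p_*$. Both $W^\pm$ and its inverse are real analytic if $p\in\{3,5\}$, and Lipschitz on bounded sets if $p_*<p<5$.
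\end{proposition}

\begin{proof}
The map $W^+$ is $\mathcal L^{-1}$ followed by the flow $\psi[T]\mapsto\psi[0]$. This flow is a bijection of $\UU_T=\HH$ onto the open set $\UU_0$. By Proposition \ref{cauchy}(4), it and its inverse are $C^1$, and analytic for $p\in\{3,5\}$. If $p>p_*$, then $\UU_0=\HH$ by Theorem \ref{forward}. The Lipschitz bounds follow from Proposition \ref{cauchy}(3) and Theorems \ref{forward} and \ref{goursat}.
\end{proof}

\subsection{Conformal scattering}

\begin{theorem}[Scattering operator]\label{main}
Let $(M,g)$ be a regular spacetime, for instance one with a Kerr--Newman end as in Proposition \ref{kerr}.
\begin{enumerate}
\item Let $\frac{1+\sqrt{17}}2<p\leq5$. Every element of $\HH$ is the Cauchy data of a unique solution of \eqref{E} with finite energy on $J^+(\Sigma_0)$ and on $J^-(\Sigma_0)$. The operator
$$
S=(W^+)^{-1}\circ W^-:H^1(\scri^-)\longrightarrow H^1(\scri^+),
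$$
which sends the past radiation field to the future one, is a $C^1$ diffeomorphism. In particular $S$ and $S^{-1}$ are locally Lipschitz. They are Lipschitz on bounded sets if $p<5$, and real analytic if $p=3$ or $p=5$.
\item Let $\frac52<p\leq\frac{1+\sqrt{17}}2$. The operators $W^\pm$ are defined on all of $H^1(\scri^\pm)$, and $S$ is a $C^1$ diffeomorphism between open neighbourhoods of $0$.
\item Let $1<p\leq\frac52$. No nonzero element of $H^1(\scri^\pm)$ is the radiation field of a finite energy solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Points (1) and (2) follow from Proposition \ref{waveop}. In (2), the domain of $S$ is the preimage under $W^-$ of the range of $W^+$. Point (3) follows from Proposition \ref{sharp}, since $X\subset H^1([0,T]\times\Sigma)$.
\end{proof}

\section*{Concluding remarks}

Two questions are not settled here.
\begin{itemize}
\item For $\frac52<p\leq p_*$, we do not know whether $W^\pm$ are onto. By Remark \ref{gap}, only the behaviour at $i^\pm$ is in doubt. At $p=p_*$, the bound of Proposition \ref{weighted} is invariant under the scaling of the flat equation about $i^+$.
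\item For $p=5$, the proof of Proposition \ref{critical} is not quantitative. A bound on the $Z$ norm in terms of the energy alone would make $S$ Lipschitz on bounded sets in this case too.
\end{itemize}

\appendix

\section{Appendix: proof of Proposition \ref{kerr}}

By symmetry it is enough to treat the future of $\Sigma_0$.

\subsection{Coordinates near $i^0$}

Let $m$, $a$, $Q$ be the mass, rotation parameter and charge. Use outgoing coordinates $(u,r,\vartheta,\phi)$, where $u=t_{BL}-r^*$ and $\ud r^*/\ud r=(r^2+a^2)/(r^2-2mr+a^2+Q^2)$. Put $\varpi=\sin^2\vartheta\,\ud\phi$, and let $\ud\omega^2$ be the round metric. Then
$$
g=\ud u^2+2\,\ud u\,\ud r-2a\,\varpi\,\ud r-(r^2+a^2)\,\ud\omega^2+a^2(\ud\cos\vartheta)^2-\frac{2mr-Q^2}{r^2+a^2\cos^2\vartheta}(\ud u-a\varpi)^2 .
$$
On $\Sigma_0=\{u=-r^*\}$ we have $r=-u+k(u)$, where $k=O(\log|u|)$ and $k^{(j)}=O(|u|^{-j})$ for $j\geq1$. Put $\tilde r=r-k(u)$ and $v=u+2\tilde r$. Define $(t,y)$ and $\Omega$ by
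$$
|y|+t=-\frac1u,\qquad|y|-t=\frac1v,\qquad\frac y{|y|}=(\vartheta,\phi),\qquad\Omega=|y|^2-t^2 .
$$
For $u$ large and negative, $J^+(\Sigma_0)\cup\scri^+$ becomes the wedge $\{0\leq t\leq|y|,\ y\neq0\}$ near the origin. There $\Sigma_0=\{t=0\}$ and $\scri^+=\{t=|y|\}$. The function $\Omega r=|y|+\Omega k$ is smooth and positive up to $\scri^+$. So these coordinates and this conformal factor are compatible with the usual completion.

The metric $g_0=\ud u^2+2\,\ud u\,\ud\tilde r-\tilde r^2\ud\omega^2$ satisfies $\Omega^2g_0=\ud t^2-\ud y^2$. Say that a tensor has order $j$ if its components in $(t,y)$ are smooth on the wedge and their derivatives of order $l$ are $O(|y|^{j-l})$, for every $l$. We have the following orders.
$$
\begin{array}{c|c|c|c|c|c|c}
\text{tensor}&\Omega,\ \Omega^2\ud r&k',\ 1/r&\Omega\,\ud u&k&\varpi,\ \ud\cos\vartheta&\ud\omega^2\\\hline
\text{order}&2&1&0&-1/2&-1&-2
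\end{array}
$$
It follows that $\Omega^2(r^2-\tilde r^2)\ud\omega^2=(2|y|\Omega k+\Omega^2k^2)\ud\omega^2$ has order $\frac12$. The other terms of $\Omega^2(g-g_0)$ are $2k'(\Omega\,\ud u)^2$ and $\Omega^2$ times the terms of $g$ containing $a$, $m$ or $Q$. They all have order $1$. So (H4) holds on the wedge, with $\gamma=\frac12$. We patch $\Omega$ to the given conformal factor by a cut-off.

\subsection{The cylinder}

Let $t_1$ be the local time coordinate just defined. Let $t_2$ be the global function of hypothesis (2), taken increasing to the future. Near $i^0$, the function $\xi=t_1+|y|/2$ has timelike gradient. For small $c$, choose a smooth nondecreasing $\chi$ which is $0$ for $\xi\le c/2$ and $1$ for $\xi\geq c$.

Both $t_1$ and $t_2$ vanish exactly on $\Sigma_0$, to first order. So $Ct_2\geq t_1$ on the compact set $\{c/2\leq\xi\leq c\}$, for some $C>0$. Put $t=(1-\chi(\xi))t_1+\chi(\xi)Ct_2$, and $t=Ct_2$ outside the chart. Then
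$$
\ud t=(1-\chi)\,\ud t_1+\chi C\,\ud t_2+\chi'\,(Ct_2-t_1)\,\ud\xi
$$
is timelike.

Choose a smooth timelike vector field $V$ with $Vt=1$, equal to $\partial_{t_1}$ near $i^0$. Since $t$ is bounded, each integral curve joins $\Sigma_0$ to $\scri^+\cup\{i^+\}$. The flow identifies $J^+(\Sigma_0)$ with $\{0\leq t<\varphi\}$, where $\varphi$ is the arrival time. The chart $y$ completes $\Sigma_0$ to a closed manifold $\Sigma$. By transversality, $\varphi$ is Lipschitz, and it is smooth except at $x_0$ and $x_+$. Its maximum $T$ is attained only at $x_+$, because $t$ increases along the generators of $\scri^+$.

It remains to extend $\hat g$ to the cylinder. Near $i^0$, split $\hat g-\eta$ into dyadic pieces. Rescale each piece to unit size and extend it by a fixed linear extension operator \cite{Se}. This preserves (H4). Elsewhere on the boundary, local extensions exist by smoothness. The conditions $\hat g(\partial_t,\partial_t)>0$ and $\hat g|_{T\Sigma}<0$ are convex. They imply that $\hat g$ is Lorentzian, with $\ud t$ and $\partial_t$ timelike. A partition of unity therefore glues these extensions to a product metric, and (H1)--(H4) hold.\qed

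\end{document}
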